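\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Dm}{\mathrm{Diff}^{1}_{\mu}(M)}
\newcommand{\DR}{\mathrm{Diff}^{1}_{\mu,R}(M)}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\OO}{\mathscr{O}^{+}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\dv}{\operatorname{div}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[The reversible Ma\~n\'e--Bochi dichotomy]{A short proof of the Ma\~n\'e--Bochi dichotomy for reversible diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

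\begin{abstract}
We give a short proof of a theorem of Bessa, Carvalho and Rodrigues: on a closed surface, a $C^1$-generic area-preserving diffeomorphism reversed by a given area-preserving involution is Anosov or has vanishing Lyapunov exponents almost everywhere. The exponent is lowered by a product of two shears placed on one tower. Neither the Ma\~n\'e--Bochi theorem nor any of its perturbation lemmas is assumed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

{\small\noindent\emph{MSC2020:} primary 37D25, 37C20; secondary 37C05.\\
\emph{Keywords:} Lyapunov exponent; reversibility; shear; generating function.}

\section{Introduction}

Throughout, $M$ is a closed connected smooth Riemannian surface, $\mu$ is its area scaled to have mass one, and $\Dm$ is the space of $C^1$ diffeomorphisms preserving $\mu$, with the $C^1$ topology. Ma\~n\'e announced \cite{M1,M2}, and Bochi proved \cite{Bo}, that for a generic $f\in\Dm$ which is not Anosov the upper Lyapunov exponent
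$$\lambda^+(f,x)=\lim_{n\to+\infty}\frac1n\log\|Df^n_x\|$$
vanishes almost everywhere. This says nothing about the maps with a prescribed time-reversal symmetry, which form a meagre set.

Fix an involution $R\in\Dm$ whose fixed set $\Fix(R)$ is a one-dimensional submanifold, and put
$$\DR=\{f\in\Dm:\ R\circ f=f^{-1}\circ R\}.$$
This is a closed subset of a completely metrizable space, hence a Baire space. The hypotheses on $R$ are those of Bessa, Carvalho and Rodrigues \cite{BCR}, who express area preservation as $DR_x\in\mathrm{SL}(2,\mathbb R)$, allowing determinant $\pm1$. We give a new proof of their main result.

\begin{maintheorem}\label{A}
For every $f$ in a residual subset of $\DR$, either $f$ is Anosov or $\lambda^+(f,x)=0$ for $\mu$-almost every $x$.
\end{maintheorem}

By \cite{Fr}, the first alternative forces $M$ to be the torus.

\begin{maincorollary}
On every other surface, the Lyapunov exponents of a generic element of $\DR$ vanish almost everywhere.
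\end{maincorollary}

For background on reversible systems and their origin in mechanics, see \cite{De,LR}.

\section{Framework}

We keep Ma\~n\'e's plan: away from hyperbolic sets, send the unstable Oseledets direction to the stable one, and then use semicontinuity. In \cite{Bo} this is done with realizable sequences of rotations, in three separate cases, and with a Kakutani castle covered by small discs. The proof in \cite{BCR} adapts those lemmas one at a time, and adds transversality, a reversible Kupka--Smale theorem and a smoothing outside a set of small area. Without reversibility, the global step was simplified in \cite{Bo2}, building on \cite{BV2}, while the local step still splits into cases. Accounts for linear cocycles, where no diffeomorphism has to be built, are in \cite{AB,Vi}.

The present proof is simpler in three places.
\begin{enumerate}
\item \emph{The local step has one case.} The series $\sigma(x)=\sum_{j\ge1}\|Df^j_x|_{E^u_x}\|^{-2}$ decides what happens. If it is bounded along an orbit, the orbit is uniformly hyperbolic. Where it is large, two explicit shears send $E^u$ to $E^s$.
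\item \emph{The global step has one tower.} The shears can be realized on open sets of any shape, so no Vitali covering is needed. They need to succeed only on half of the base, and the tower needs to fill only a fixed fraction of $M$.
\item \emph{Reversibility needs no generic preparation.} Symmetric and periodic orbits with positive exponent form a null set for every $f$. Reversible maps can be smoothed on all of $M$, so no exceptional set enters the estimates.
\end{enumerate}

Several ideas are borrowed. Spreading a large perturbation along an orbit is the principle of Bochi's nested rotations, and the use of smoothing and semicontinuity to discard hyperbolic sets is also found in \cite{Bo,BV1}. That a definite drop of the exponent suffices is used in \cite{BV2,Bo2}. Formula \eqref{balance} is a closed form of the balanced perturbation of \cite[\S7]{BCR}. The series $\sigma$ is of the kind that defines adapted norms, the oscillating shears are the simple laminates of convex integration, and the base of the tower comes from the usual greedy choice of markers (compare \cite{BC}). Section~\ref{smoothing} is an equivariant version of Zehnder's argument \cite{Ze}, using Bochner's linearizing map and Poincar\'e's generating function.

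Apart from textbook facts and Oseledets' theorem, we quote only Theorem~\ref{fat}, a classical statement about $C^2$ maps which involves neither perturbations nor reversibility.

\section{Preliminaries}

From now on $f\in\DR$, and composition is often written as a product. Charts are smooth and carry Riemannian area to Lebesgue measure; they may be composed with any affine map of determinant $\pm1$. We call $h$ \emph{$\epsilon$-close to the identity} if $d(y,h(y))<\epsilon$ and $\|Dh_y-I\|<\epsilon$ for all $y$, nearby tangent spaces being identified by parallel transport.

\subsection{Reversibility}
A map $g\in\Dm$ is reversible exactly when $Rg$ is an involution. Hence, for every $h\in\Dm$,
\begin{equation}\label{balance}
g=(Rh^{-1}R)\,f\,h\ \in\ \DR,
\end{equation}
because $Rg=h^{-1}(Rf)h$. Moreover $g\to f$ as $h\to\Id$.

\subsection{Lyapunov exponents}
By Oseledets' theorem \cite{Os}, almost every point with $\lambda^+(f,x)>0$ lies in an invariant set $\OO$ carrying a measurable invariant splitting into lines $E^u_x\oplus E^s_x$. As $n\to\pm\infty$, the quantity $\frac1n\log\|Df^n_xv\|$ tends to $\lambda^+(f,x)>0$ for nonzero $v\in E^u_x$, and to $-\lambda^+(f,x)$ for nonzero $v\in E^s_x$.

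Given $x\in\OO$, take a unit vector $u_0\in E^u_x$ and $s_0\in E^s_x$ with $|u_0\wedge s_0|=1$. Write $u_n=Df^n_xu_0$ and $s_n=Df^n_xs_0$, so that $|u_n\wedge s_n|=1$, and set
$$\sigma_m(x)=\sum_{j=1}^m\|u_j\|^{-2},\qquad \sigma(x)=\sum_{j=1}^\infty\|u_j\|^{-2}<\infty .$$

\begin{lemma}\label{cancel}
Let $x\in\OO$ and $\tau<\lambda^+(f,x)$, and let $P$ be a linear map of $T_xM$ with $P(E^u_x)=E^s_x$. For all large $N$,
$$\|Df^N_x\,P\,Df^N_{f^{-N}x}\|<e^{-\tau N}\|Df^N_{f^{-N}x}\|.$$
\end{lemma}

\begin{proof}
A unit vector at $f^{-N}x$ has the form $\alpha u_{-N}+\beta s_{-N}$ with $|\alpha|\le\|s_{-N}\|$ and $|\beta|\le\|u_{-N}\|$. So the left side is at most
$$\|s_{-N}\|\,\|Df^N_xPu_0\|+\|u_{-N}\|\,\|Df^N_xPs_0\|\le e^{o(N)}.$$
On the other hand, $\|Df^N_{f^{-N}x}\|\ge\|u_{-N}\|^{-1}=e^{N\lambda^+(f,x)+o(N)}$.
\end{proof}

\subsection{Integrated Lyapunov exponent}
By the subadditive ergodic theorem,
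$$\LL(f):=\int\lambda^+(f,x)\,d\mu=\inf_{n\ge1}\frac1n\int\log\|Df^n_x\|\,d\mu ,$$
so $\LL$ is upper semicontinuous.

\begin{lemma}\label{majorant}
Given $\delta>0$, there are a continuous function $\ell\ge0$ with $\int\ell\,d\mu<\LL(f)+\delta$ and a constant $C$ such that
$$\log\|Df^n_x\|\le\sum_{j=0}^{n-1}\ell(f^jx)+C\qquad\text{for all }x\in M,\ n\ge1 .$$
\end{lemma}

\begin{proof}
Take $\ell=\frac1q\log\|Df^q\|$ with $q$ such that $\int\ell\,d\mu<\LL(f)+\delta$. Cutting the orbit at the times congruent to $r$ modulo $q$ gives
$$\log\|Df^n_x\|\le q\sum_{0\le j<n,\ j\equiv r}\ell(f^jx)+2q\log\max\|Df\| .$$
Now average over $r$.
\end{proof}

\subsection{Free orbits}
Call $x$ \emph{free} if the points $f^jx$ and $f^jRx$, for $j\in\ZZ$, are all distinct. The set of free points is $f$-invariant.

\begin{lemma}\label{free}
Almost every point of $\OO$ is free.
\end{lemma}

\begin{proof}
A point which is not free is periodic or is fixed by one of the involutions $S=f^jR$. The periodic points in $\OO$ are hyperbolic, so there are countably many. If some $S$ is the identity, then $f$ commutes with $R$, so $f^2=\Id$ and $\OO$ is empty.

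Let $S\ne\Id$. The set of fixed points of $S$ where $DS=I$ is closed. It is also open: in a chart around such a point, the map $z\mapsto z+S(z)$ is locally injective and takes the same value at $z$ and $S(z)$. As $M$ is connected, this set is empty. So, near any fixed point, some component of $S(z)-z$ has nonzero gradient. Thus $\Fix(S)$ lies locally in a $C^1$ curve and is null.
\end{proof}

\section{Local perturbations}

Let $\mathcal J$ be the bundle over $M\times M$ of linear maps $T_yM\to T_zM$.

\begin{lemma}\label{shear}
Let $\epsilon>0$ be small and let $x\in\OO$ satisfy $\sigma_m(x)>\epsilon^{-2}$. There is a linear map $P_x$ of $T_xM$, depending measurably on $x$, with $P_x(E^u_x)=E^s_x$ and the following property. For every neighborhood $\mathcal P$ of $P_x$ in $\mathcal J$ there is a neighborhood $V$ of $x$ such that, for every open $U\subset V$, we can find $h_0,\dots,h_m\in\Dm$, compactly supported in $U$, satisfying:
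\begin{enumerate}
\item[(a)] each $f^jh_jf^{-j}$ is $11\epsilon$-close to the identity;
\item[(b)] $D(h_m\cdots h_0)_y\in\mathcal P$ on a subset of $U$ of measure at least $\mu(U)/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{The linear map.} Take a chart $(\xi,\eta)$, orthonormal at $x$, in which $u_0=(1,0)$ and $E^s_x$ is spanned by $(c,1)$ with $c\ge0$. Put
$$Z=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad a=\frac1{c+\epsilon^{-1}}\le\epsilon,\qquad P_x=(I-\epsilon^{-1}Z)(I+aZ^T).$$
Then $P_x(1,0)=a\,(c,1)\in E^s_x$. We divide the large shear into the amounts
$$t_j=-\frac{\|u_j\|^{-2}}{\epsilon\,\sigma_m(x)}\quad(1\le j\le m),\qquad\text{so that}\quad t_1+\dots+t_m=-\epsilon^{-1}.$$
Since $Zv=(u_0\wedge v)\,u_0$ and $f$ preserves area, $Df^j_xZ(Df^j_x)^{-1}$ is the map $v\mapsto\pm(u_j\wedge v)\,u_j$, of norm $\|u_j\|^2$. Also $|t_j|\,\|u_j\|^2<\epsilon$. So on a small neighborhood $V$ of $x$ we have, in the Riemannian norms,
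\begin{equation}\label{cost}
\|aZ^T\|<2\epsilon,\qquad \|t_j\,Df^j_yZ(Df^j_y)^{-1}\|<2\epsilon\quad(y\in V,\ 1\le j\le m).
\end{equation}
Shrink $V$ so that $\mathcal P$ contains all the maps $T_yM\to T_zM$, with $y,z\in V$, whose matrices lie in some fixed neighborhood of the matrix $P_x$.

\smallskip
\emph{Its realization.} Fix a smooth $1$-periodic function $\Phi$ with $\Phi''=1$ on $[0,\frac45]$ and $|\Phi''|\le5$. Given a nonempty open $U\subset V$, take a smooth $\chi:U\to[0,1]$ with compact support and $\mu\{\chi=1\}>\frac{15}{16}\mu(U)$. For a large integer $k$, let $\phi^t$ and $\psi^t$ be the flows of the fields $(\partial_\eta H,-\partial_\xi H)$ with
$$H=k^{-2}\chi\,\Phi(k\eta)\qquad\text{and}\qquad H=-k^{-2}\chi\,\Phi(k\xi),$$
respectively. The first field has components $(O(k^{-1}),O(k^{-2}))$ and derivative $\chi\,\Phi''(k\eta)Z+O(k^{-1})$. So $\chi$ and $k\eta$ vary by $O(k^{-1})$ along its orbits in bounded time. The second field is analogous. As $Z^2=0$, the variational equation gives, uniformly for $|t|\le\epsilon^{-1}$,
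\begin{equation}\label{flows}
\begin{aligned}
D\phi^t&=I+t\,\chi\,\Phi''(k\eta)\,Z+O(k^{-1}),\\
D\psi^t&=I+t\,\chi\,\Phi''(k\xi)\,Z^T+O(k^{-1}),
\end{aligned}
\end{equation}
and both flows move points by $O(k^{-1})$.

Set $h_0=\psi^a$ and $h_j=\phi^{t_j}$ for $1\le j\le m$. By uniform continuity of $Df^j$, the derivative of $f^jh_jf^{-j}$ at $f^jy$ is $Df^j_y\,(Dh_j)_y\,(Df^j_y)^{-1}+o(1)$, uniformly in $y$ as $k\to\infty$. So \eqref{cost}, \eqref{flows} and $|\chi\Phi''|\le5$ give (a) for large $k$.

By periodicity of $\Phi''$, for large $k$ each of the sets
$$G_1=\{\chi=1,\ \Phi''(k\xi)=1\},\qquad G_2=\{\chi=1,\ \Phi''(k\eta)=1\}$$
fills more than $\frac45\cdot\frac{15}{16}=\frac34$ of $U$. Hence $G_1\cap h_0^{-1}(G_2)$ fills more than half of $U$. On this set, by \eqref{flows}, the derivative of $h_m\cdots h_0=\phi^{-1/\epsilon}\psi^a$ has matrix $P_x+O(k^{-1})$. This gives (b).
\end{proof}

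\section{Smoothing an involution}\label{smoothing}

Since $f=R\circ(Rf)$, smoothing $f$ is a question about involutions.

\begin{proposition}\label{smooth}
Every involution $S\in\Dm$ is a $C^1$ limit of area-preserving $C^\infty$ involutions.
\end{proposition}

\begin{proof}
Given $p\in M$, choose a chart around $\{p,S(p)\}$ in which $S$ agrees to first order, at these points, with a linear map $A=\operatorname{diag}(\pm1,\pm1)$. If $S(p)=p$, put $p$ at the origin and diagonalize $DS_p$. Otherwise put the two points at $(\pm1,0)$ and adjust the chart at $S(p)$ to get $A=-I$. Let $B_r$ be the union of the open discs of radius $r$ centered at $p$ and $S(p)$. Fix $r$ so small that $B_{5r}$ lies in the chart, its discs are disjoint if there are two, and
\begin{equation}\label{near}
|S(z)-Az|<r,\qquad\|DS_z-A\|<1\qquad\text{on }\overline{B_{4r}}.
\end{equation}

We claim that any area-preserving involution $S$ which satisfies \eqref{near} and is smooth near a compact set $K$ (possibly empty) can be approximated by one which is smooth near $K\cup\overline{B_{r/2}}$. The proposition follows in finitely many steps, since \eqref{near} is an open condition and finitely many of the sets $B_{r/2}$ cover $M$.

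By \eqref{near}, the map $w(z)=\frac12(z+AS(z))$ satisfies $|w(z)-z|<r/2$ and $\|Dw-I\|<1/2$. So it embeds $B_{4r}$ and its image contains $\overline{B_{2r}}$. Write its inverse on $B_{2r}$ as $\theta=\Id-X$. The definition of $w$ and the identity $wS=Aw$ give
$$AS\theta=\Id+X,\qquad S\theta=\theta A .$$
Now $\det D(AS)=1$, and $\det(I+DX)-\det(I-DX)=2\dv X$. Therefore
\begin{equation}\label{linear}
\dv X=0,\qquad X=-A\circ X\circ A .
\end{equation}

Conversely, let $\tilde X$ satisfy these two \emph{linear} conditions, be $C^1$-close to $X$, and equal $X$ outside a fixed compact subset of $B_{2r}$. Put $\tilde\theta=\Id-\tilde X$. Then $\kappa=\tilde\theta\theta^{-1}$ extends by the identity to a diffeomorphism of $M$ close to $\Id$, and $\tilde S=\kappa S\kappa^{-1}$ is an involution close to $S$. It equals $S$ outside a compact subset of $\theta(B_{2r})=\tilde\theta(B_{2r})$. It preserves area, because $A\tilde S\tilde\theta=A\tilde\theta A=\Id+\tilde X$ and $\dv\tilde X=0$.

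To choose $\tilde X$, write $X=\nabla^\perp H$ with $H\in C^2(B_{2r})$. Take a smooth cutoff $\chi$, compactly supported in $B_{2r}$ and equal to $1$ on $B_r$, and a smooth $\tilde H$ which is $C^2$-close to $H$ on the support of $\chi$. Set
$$Y=\nabla^\perp\big(H+\chi(\tilde H-H)\big),\qquad \tilde X=\tfrac12(Y-A\circ Y\circ A).$$
This field has the required properties. It is smooth on $B_r$, and also on the open set where $X$ is smooth, which is $A$-invariant by \eqref{linear}. Hence $\tilde S$ is smooth on $\kappa(O)$, where $O$ is the union of $\theta(B_r)$ with the open set where $S$ is smooth. The open set $O$ contains the compact set $K\cup\overline{B_{r/2}}$, and so does $\kappa(O)$ if the approximation is close enough. This proves the claim.
\end{proof}

The next lemma is needed only if $R$ is not assumed smooth. It is the only place where the hypothesis on $\Fix(R)$ is used.

\begin{lemma}\label{conj}
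Some element of $\Dm$ conjugates $R$ to a $C^\infty$ involution.
\end{lemma}

\begin{proof}
Run the previous proof starting from $R$. It suffices to find an area-preserving conjugacy for each step $S\to\tilde S$. If $B_{2r}$ consists of two discs, take $\tilde SS$ on one component of $\theta(B_{2r})$ and the identity elsewhere.

If it is one disc, then $A$ is a reflection because $\Fix(R)$ is a curve; say $A(\xi,\eta)=(\xi,-\eta)$. By \eqref{linear}, $X=(X_1,X_2)$ and $\tilde X$ are vertical on the axis $\eta=0$. So the fixed curves of $S$ and $\tilde S$ in $\theta(B_{2r})$ are the graphs of $-X_2(\cdot,0)$ and $-\tilde X_2(\cdot,0)$. After the area-preserving $C^1$ change of coordinates $(\xi,\eta)\mapsto(\xi,\eta+X_2(\xi,0))$, they are the axis and the graph of a $C^1$-small function $\alpha$. Since $\tilde X-X$ has compact support and zero divergence, $\alpha$ has compact support and zero integral. There is a unique function $\beta$ for which
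$$L(\xi)=\begin{pmatrix}1&0\\ \alpha'(\xi)&1\end{pmatrix}\begin{pmatrix}1&\beta(\xi)\\0&1\end{pmatrix}$$
sends the $(-1)$-eigenline of $DS_{(\xi,0)}$ to that of $D\tilde S_{(\xi,\alpha(\xi))}$. It is continuous, small and compactly supported. The matrix $L(\xi)$ also matches the $(+1)$-eigenlines, which are tangent to the fixed curves.

Fix a mollifier $\rho$ supported in $[-1,1]$ and a cutoff $\zeta$ with small support, equal to $1$ near $0$. Define
$$\bar\beta(\xi,\eta)=\int\beta(\xi-t\eta)\rho(t)\,dt,\qquad
Q(\xi,\eta)=\zeta(\eta)\Big(\int_{-\infty}^\xi\alpha-\frac{\eta^2}2\,\bar\beta(\xi,\eta)\Big).$$
For $i=1,2$ and $\eta\neq0$, the quantity $|\eta|^i\|D^i\bar\beta\|$ is bounded by a constant times the modulus of continuity of $\beta$ at scale $|\eta|$. So $Q$ is of class $C^2$ and is $C^2$-small. It generates the area-preserving $C^1$ diffeomorphism
$$\Psi:\big(\xi+\partial_\eta Q(\xi,\eta),\ \eta\big)\longmapsto\big(\xi,\ \eta+\partial_\xi Q(\xi,\eta)\big),$$
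which is compactly supported in $\theta(B_{2r})$ and sends $(\xi,0)$ to $(\xi,\alpha(\xi))$ with derivative $L(\xi)$. Thus $\Psi$ and $\tilde S\Psi S$ agree to first order along the axis. The conjugacy is $\Psi$ on one of the halves into which the axis cuts $\theta(B_{2r})$, is $\tilde S\Psi S$ on the other half, and is the identity elsewhere.
\end{proof}

\section{Hyperbolic sets}

We quote the following theorem. Orientation plays no role in it, as one sees by passing to the orientation cover and to $g^2$.

\begin{theorem}[{\cite[Appendix B]{BV1}, \cite[Theorem 1.2]{Xi}}]\label{fat}
Let $g$ be a $C^2$ volume-preserving diffeomorphism of a closed connected manifold. If $g$ has a compact invariant hyperbolic set of positive volume, then $g$ is Anosov.
\end{theorem}

For an integer $K\ge1$, let $\Lambda_K(f)$ be the set of points $x$ admitting unit vectors $u,s\in T_xM$ such that, for all $i\in\ZZ$ and $n\ge0$,
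$$\|Df^{i+n}_xs\|\le Ke^{-n/K}\|Df^i_xs\|,\qquad \|Df^{i-n}_xu\|\le Ke^{-n/K}\|Df^i_xu\| .$$
The set of pairs $(f,x)$ with $x\in\Lambda_K(f)$ is closed. So $\Lambda_K(f)$ is a compact invariant hyperbolic set and, by Fatou's lemma, $f\mapsto\mu(\Lambda_K(f))$ is upper semicontinuous.

\begin{lemma}\label{bounded}
If $\sigma$ is bounded on the orbit of $x\in\OO$, then $x\in\Lambda_K(f)$ for some $K$.
\end{lemma}

\begin{proof}
Let $\sigma\le\Sigma$ on the orbit, and put $r_n=\sum_{j>n}\|u_j\|^{-2}=\sigma(f^nx)\|u_n\|^{-2}$. For $n\ge1$ we have $r_n\le\Sigma\,(r_{n-1}-r_n)$, and therefore
$$\|u_{n+1}\|^{-2}\le r_n\le\Sigma\Big(\frac{\Sigma}{\Sigma+1}\Big)^n\qquad(n\ge0).$$
Next write $s_n=c_nu_n+v_n$ with $v_n\perp u_n$. Then $\|v_n\|=\|u_n\|^{-1}$, $c_n\to0$, and $Df\,v_n=(c_{n+1}-c_n)u_{n+1}+v_{n+1}$. With $C=\max\|Df\|$, this gives $|c_{n+1}-c_n|\le C^2\|u_{n+1}\|^{-2}$. Summing, $|c_n|\le C^2r_n\le C^2\Sigma\|u_n\|^{-2}$. As $\|s_0\|\ge1$, we get
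$$\|s_n\|\le(C^2\Sigma+1)\,\|u_n\|^{-1}\|s_0\| .$$
So $E^u_x$ is expanded and $E^s_x$ is contracted exponentially, with constants depending only on $C$ and $\Sigma$. The same constants work at every point of the orbit.
\end{proof}

\section{Proof of Theorem~\ref{A}}

The last ingredient is proved in the next section.

\begin{proposition}\label{drop}
If $\LL(f)>0$ and $\sigma$ is unbounded on almost every orbit in $\OO$, then the restriction of $\LL$ to $\DR$ is discontinuous at $f$.
\end{proposition}

Conjugation by an element of $\Dm$ is a homeomorphism of $\Dm$ which preserves $\LL$ and the Anosov property. By Lemma~\ref{conj}, we may therefore assume that $R$ is smooth. Proposition~\ref{smooth}, applied to $S=Rf$, then shows that smooth maps are dense in $\DR$.

The Anosov maps form an open subset $\mathscr A$ of $\DR$, so $\partial\mathscr A$ is nowhere dense. Let $\mathscr R$ be the set of $f\in\DR\setminus\partial\mathscr A$ at which $\LL$ and all the functions $\mu(\Lambda_K(\cdot))$, restricted to $\DR$, are continuous. These functions are upper semicontinuous, so $\mathscr R$ is residual.

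Let $f\in\mathscr R\setminus\mathscr A$. Then $f$ is a limit of smooth reversible maps which are not Anosov. By Theorem~\ref{fat} and continuity, $\mu(\Lambda_K(f))=0$ for all $K$. By Lemma~\ref{bounded}, $\sigma$ is unbounded on almost every orbit in $\OO$. Proposition~\ref{drop} now gives $\LL(f)=0$. Since $\lambda^+\ge0$, the theorem follows. \qed

\section{Proof of Proposition~\ref{drop}}

By Lemma~\ref{free}, there are $\tau,b>0$ such that the invariant set
$$\Omega=\{x\in\OO:\ x\text{ is free and }\lambda^+(f,x)>\tau\}$$
has measure greater than $b$. Put $\delta=\tau b/100$ and take $\ell$ and $C$ from Lemma~\ref{majorant}. Enlarge $C$ so that $\log\|Dg\|\le C$ for all $g$ near $f$. For each small $\epsilon>0$ we will find $h$, $11\epsilon$-close to the identity, such that the map $g$ of \eqref{balance} satisfies $\LL(g)<\LL(f)-\delta$. As $\delta$ does not depend on $\epsilon$, this proves the proposition.

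\subsection{A tower}
Let $\Gamma_m=\{x\in\Omega:\sigma_m(x)>\epsilon^{-2}\}$. By hypothesis, the sets $\bigcup_{|i|\le m}f^i\Gamma_m$ increase to almost all of $\Omega$. Fix $m$ for which this set has measure greater than $b$. For $N>m$, let $\mathcal P\subset\mathcal J$ be the open set of maps $P:T_yM\to T_zM$ such that
$$\|Df^N_z\,P\,Df^N_{f^{-N}y}\|<e^{-\tau N}\|Df^N_{f^{-N}y}\|,$$
and let $\Gamma=\{x\in\Gamma_m:P_x\in\mathcal P\}$. By Lemma~\ref{cancel}, each point of $\Gamma_m$ belongs to $\Gamma$ once $N$ is large. So we can fix $N>m$ with
\begin{equation}\label{N}
\mu\Big(\bigcup_{|i|\le m}f^i\Gamma\Big)>b,\qquad \frac{2C(m+1)}N<\delta .
\end{equation}

The finite set $F=\{f^j,\ f^jR:\ |j|\le2N\}$ is closed under inversion. Each $x\in\Gamma$ is free, so it lies in a small open disc $V$ which satisfies the conclusion of Lemma~\ref{shear} for $\mathcal P$ and is disjoint from $\gamma V$ for all $\gamma\in F\setminus\{\Id\}$. Cover $\Gamma$ by countably many such discs $V_1,V_2,\dots$ and define inductively
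$$U_i=V_i\setminus\bigcup_{l<i}\ \bigcup_{\gamma\in F}\gamma\big(\overline{U_l}\big),\qquad U=\bigcup_iU_i .$$
The $U_i$ are disjoint open sets with null boundaries, and
\begin{equation}\label{disjoint}
U\cap\gamma U=\emptyset\qquad\text{for all }\gamma\in F\setminus\{\Id\}.
\end{equation}
The sets $\gamma U$, for $\gamma\in F$, cover almost all of $\Gamma$. So the sets $f^jU$ and $f^jRU$ with $|j|<3N$ cover almost all of the union in \eqref{N}. Together with \eqref{disjoint}, this gives
\begin{equation}\label{size}
\frac b{12N}<\mu(U)\le\frac1{2N}.
\end{equation}
We keep only finitely many of the $U_i$, enough for \eqref{size} to remain true, and still call their union $U$.

\subsection{The perturbed map}
Apply Lemma~\ref{shear} in each $U_i$ and glue the results. We get $h_0,\dots,h_m$, compactly supported in $U$, and a set $G\subset U$ with $\mu(G)\ge\mu(U)/2$ on which $D(h_m\cdots h_0)\in\mathcal P$. The floors $f^iU$, for $|i|\le N$, are disjoint. Let $h=f^jh_jf^{-j}$ on $f^jU$ for $0\le j\le m$, and $h=\Id$ outside $T=\bigcup_{j=0}^mf^jU$. Then $h$ is $11\epsilon$-close to the identity. Let
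$$g=(Rh^{-1}R)\,f\,h .$$
This map equals $f$ outside a compact subset of $W=T\cup f^{-1}R(T)$, and $\mu(W)\le(m+1)/N$.

The factor $Rh^{-1}R$ is supported in $R(T)=\bigcup_{j=0}^mf^{-j}RU$, which misses all the floors by \eqref{disjoint}. So, for $-N\le i<N$, the map $g$ equals $fh$ on $f^iU$ and sends it onto $f^{i+1}U$. In particular, $g^{2N}=f^N(h_m\cdots h_0)f^N$ on $f^{-N}U$. By the definition of $\mathcal P$,
\begin{equation}\label{gain}
\log\|Dg^{2N}_z\|<\log\|Df^N_z\|-\tau N\qquad\text{for all }z\in B:=f^{-N}G .
\end{equation}

\subsection{The exponent of the perturbed map}
Cut an orbit segment $x,gx,\dots,g^{n-1}x$ into pieces of three kinds:
\begin{enumerate}
\item[(i)] the complete blocks of length $2N$ starting in $B$, which are disjoint because they climb the tower;
\item[(ii)] the remaining visits to $W$, one step each;
\item[(iii)] the maximal stretches left over, along which $g=f$ and $Dg=Df$.
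\end{enumerate}
Along each piece, the logarithm of the norm of the derivative is at most $C$ plus the sum of $\ell$ over the piece. For (ii) this is the choice of $C$, and for (iii) it is Lemma~\ref{majorant}. For (i) we may also subtract $\tau N$: use \eqref{gain}, apply Lemma~\ref{majorant} to the first half of the block, which is an $f$-orbit segment, and recall that $\ell\ge0$.

Every piece of kind (i) or (ii) meets $W$. So the number of pieces is at most one more than twice the number of visits to $W$. Every visit to $B$, except perhaps the last, starts a piece of kind (i). Therefore
$$\log\|Dg^n_x\|\le\sum_{j=0}^{n-1}\big(\ell+2C\,\mathbf 1_W-\tau N\,\mathbf 1_B\big)(g^jx)+C+\tau N .$$
Integrate with respect to the $g$-invariant measure $\mu$, divide by $n$ and let $n\to\infty$. By \eqref{N} and \eqref{size},
$$\LL(g)\le\int\ell\,d\mu+2C\mu(W)-\tau N\mu(G)<\LL(f)+2\delta-\frac{\tau b}{24}<\LL(f)-\delta .$$
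This proves Proposition~\ref{drop}. \qed

\end{document}
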